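# A short algebraic construction of non-Archimedean probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benci, Horsten and Wenmackers showed that every positive weight function and every fine ideal produce a model of their axioms for non-Archimedean probability. We give a complete half-page proof, including the ordering of the value field, the existence of fine ideals and the Λ-property. It uses no ultrafilters, no transfer principle and no theory of ordered quotient rings. One observation, that an everywhere positive function is invertible, drives both the ordering of the field and the regularity of the probability. We also recover the converse and the original applications, and repair two points in the 2011 arguments.

## 1. The theorem

Let $\Omega$ be a nonempty set, $X$ the set of its finite subsets, and $F=\mathbb R^X$ the algebra of all real functions on $X$. A *NAP-space* [1] is a triple $(\Omega,P,J)$ satisfying the following axioms.

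- **(NAP0)** $P$ maps the power set of $\Omega$ into an ordered field $K\supseteq\mathbb R$.
- **(NAP1)** $P(A)\ge0$ for all $A$.
- **(NAP2)** $P(A)=1$ if and only if $A=\Omega$.
- **(NAP3)** $P(A\cup B)=P(A)+P(B)$ for disjoint $A,B$.
- **(NAP4)** For nonempty $\lambda\in X$, the conditional probability $\varphi_A(\lambda)=P(A\cap\lambda)/P(\lambda)$ is real. Moreover, $J:F\to K$ is an algebra homomorphism with $P(A)=J\varphi_A$ for all $A$.

The value $\varphi_A(\varnothing)$ is left unspecified in [1]. We set it to $0$, although the proof of Theorem 1 works with any value.

For $\omega\in\Omega$, let $e_\omega\in F$ be the indicator of $\{\lambda:\omega\in\lambda\}$. An ideal of $F$ is *fine* if it is maximal and contains every $1-e_\omega$. Given a weight $w:\Omega\to(0,\infty)$ and $A\subseteq\Omega$, define $s_A\in F$ by
$$s_A(\lambda)=\sum_{\omega\in A\cap\lambda}w(\omega).$$
A set $\Lambda\subseteq X$ is *cofinal* if every finite subset of $\Omega$ is contained in a member of $\Lambda$. These are the "directed sets" of [1]. We write $1_\Lambda\in F$ for the indicator of $\Lambda$.

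**Theorem 1.** *Let $\Omega$ be a nonempty set and $w:\Omega\to(0,\infty)$.*

**(a)** *Let $I$ be any fine ideal and $J:F\to K=F/I$ the quotient map. Then $K$ is an ordered field extending $\mathbb R$, and*
$$P(A)=\frac{Js_A}{Js_\Omega}$$
*defines a NAP-space $(\Omega,P,J)$.*

**(b)** *Fine ideals exist. More precisely, let $\mathcal C$ be any family of subsets of $X$ whose finite intersections are cofinal. Then some fine ideal satisfies $J1_\Lambda=1$ for all $\Lambda\in\mathcal C$.*

**(c)** *If $J1_\Lambda=1$ in (a), then $P$ has the Λ-property: whenever $P(A\cap\lambda)=P(B\cap\lambda)$ for all $\lambda\in\Lambda$, we have $P(A)=P(B)$.*

Part (a) is the main theorem of [1] (Theorem 12, §4.2). Part (b) with $\mathcal C=\{X\}$ is its Proposition 10, and together they show that the axioms are consistent. Parts (b) and (c) with $\mathcal C=\{\Lambda\}$ give its Theorem 16. All numbering and comments refer to the 2011 arXiv text.

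## 2. Previous proofs and what is new

The construction in Theorem 1 is due to Benci, Horsten and Wenmackers [1]. They obtain a fine ideal by extending the ideal of eventually vanishing functions. They state that the quotient is an ordered field and that the axioms hold, and leave these verifications to the reader. The related construction in [2] also leaves the ordering to the reader. I know of two established ways to complete the argument.

**Ultrapowers.** Take a fine ultrafilter $\mathcal U$, define equality and order $\mathcal U$-almost everywhere, and prove that the result is an ordered field, either directly or by Łoś's theorem. This is the route of Brickhill and Horsten [3, §2] and Bottazzi and Katz [4, §3.2]; see also [5] for constant weights. It is the simplest treatment of NAP that I know. To obtain (a) for an arbitrary given ideal, it also needs the correspondence between maximal ideals and ultrafilters.

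**Ordered quotient rings.** Invoke the theory of residue fields of function rings, due to Hewitt [6]. In the treatment of Gillman and Jerison [7, Chapter 5], one shows that quotients by convex ideals are partially ordered and that prime ideals are convex. Totality of the order then follows from $(f-|f|)(f+|f|)=0$.

**The present proof.** We define the *strictly* positive elements of $K$ directly, as the images of the everywhere positive functions. These functions are units, so no proper ideal contains one. This choice removes three pieces of work:

1. There is no passage from the ideal to an ultrafilter and back.
2. There is no almost-everywhere comparison, transfer principle or convexity lemma.
3. Regularity, meaning $P(A)>0$ for $A\neq\varnothing$, becomes a one-line instance of the definition of the order.

The only outside facts used are Zorn's lemma and the fact that a commutative ring modulo a maximal ideal is a field.

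The contribution is this shorter complete proof, and its ingredients are classical. The sign identity in Step 1 is a variant of the identity from [7] quoted above. Step 3 is the usual finite-intersection argument. Treating a ring homomorphism as the basic object follows Benci and Di Nasso [8].

## 3. Proof of Theorem 1

**Step 1: the order.** Since $I$ is maximal, $K$ is a field, and $J$ embeds the constants $\mathbb R$ in it. Call an element of $K$ *positive* if it equals $Jg$ for some everywhere positive function $g$. Positive reals are positive, and so are sums and products of positive elements. Zero is not positive, since $Jg\cdot J(1/g)=1$.

Every $f\in F$ factors as $f=\sigma g$, where $\sigma=\operatorname{sgn}f$ and $g$ is everywhere positive: take $g=|f|$ where $f\ne0$, and $g=1$ elsewhere. Since $\sigma^3=\sigma$, we have $J\sigma\in\{0,1,-1\}$. Thus $Jf$ is zero, positive, or the negative of a positive element. Hence $K$ is an ordered field extending $\mathbb R$.

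**Step 2: the axioms.** Put $m(A)=Js_A$. Then $m$ is finitely additive, because $A\mapsto s_A$ is, and fineness gives $m(\{\omega\})=w(\omega)Je_\omega=w(\omega)$. So if $\omega\in A$, then
$$m(A)=J\bigl(w(\omega)+s_{A\setminus\{\omega\}}\bigr)>0$$
by the definition of the order. Therefore $P=m/m(\Omega)$ is well defined, additive, zero on $\varnothing$, and positive on every other set. As $1-P(A)=P(\Omega\setminus A)$, axioms (NAP0)–(NAP3) follow.

For finite $\lambda$, additivity gives
$$m(A\cap\lambda)=s_A(\lambda).\tag{1}$$
Hence $\varphi_A(\lambda)=s_A(\lambda)/s_\Omega(\lambda)$ is real for $\lambda\neq\varnothing$. The identity $\varphi_As_\Omega=s_A$ holds on all of $X$, since both sides vanish at $\varnothing$. Applying $J$ gives $J\varphi_A=P(A)$. This proves (NAP4), and so (a).

**Step 3: existence.** Consider the functions $1-e_\omega$ for $\omega\in\Omega$ and $1-1_\Lambda$ for $\Lambda\in\mathcal C$. By cofinality, any finitely many of them have a common zero. So the ideal they generate omits $1$, and by Zorn's lemma it lies in a maximal ideal. This proves (b).

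**Step 4: the Λ-property.** By (1), the hypothesis on $A$ and $B$ says that $1_\Lambda s_A=1_\Lambda s_B$. Applying $J$ gives $m(A)=m(B)$. This proves (c). ∎

The remaining sections are complements and are not needed for Theorem 1.

## 4. The converse

The same identities show that the construction gives every NAP-space. This recovers Proposition 5, Lemma 6 and Proposition 11 of [1].

**Proposition 2.** *Let $(\Omega,P,J)$ be a NAP-space. Then $\ker J$ is fine, the order on $J(F)$ is the one in Step 1, and $P(A)=Js_A/Js_\Omega$ for some weight $w$.*

*Proof.* By (NAP1)–(NAP3), nonempty sets have positive probability. Applying $J$ to $(1-e_\omega)\varphi_{\{\omega\}}=0$ therefore gives $Je_\omega=1$.

The factorization in Step 1 shows that every nonzero element of $J(F)$ is $\pm Jg$ with $g$ everywhere positive. This element has the inverse $\pm J(1/g)$, so $\ker J$ is maximal, and hence fine. Also $Jg=(J\sqrt g)^2>0$, so the two orders agree.

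Fix $\omega_0\in\Omega$ and put $w(\omega)=P(\{\omega\})/P(\{\omega_0\})$. This is a ratio of two probabilities conditional on $\{\omega,\omega_0\}$, so it is a positive real. Additivity gives $\varphi_As_\Omega=s_A$, and hence $P(A)\,Js_\Omega=Js_A$. Taking $A=\{\omega_0\}$ shows that $Js_\Omega\ne0$. ∎

**Some choice is necessary.** Only Step 3 uses the axiom of choice. Given a NAP-space on an infinite set, the sets $S\subseteq\{0,1,2,\dots\}$ with $J\bigl(\lambda\mapsto1_S(|\lambda|)\bigr)=1$ form an ultrafilter, since the homomorphism $J$ sends indicators to $0$ or $1$. It is nonprincipal, since a product of $n+1$ distinct functions $e_\omega$ annihilates $\lambda\mapsto1_{\{n\}}(|\lambda|)$. If ZF is consistent, it does not prove that such an ultrafilter exists [9]. So no proof of (b) can avoid choice altogether.

## 5. The applications

Suppose that $I$ is fine and $J1_\Lambda=1$. Say that a relation holds *eventually* if it holds at every $\lambda\in\Lambda$ containing some fixed finite set $E$. Then
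$$f\le h\text{ eventually}\quad\Longrightarrow\quad Jf\le Jh.\tag{2}$$
Indeed, $u=1_\Lambda\prod_{\omega\in E}e_\omega$ satisfies $Ju=1$. The nonnegative function $u(h-f)$ is a square in $F$, so $Jh-Jf$ is a square in $K$. In particular, eventually equal functions have equal images.

Take $w=1$ from now on. Then $m(A)$ is the *numerosity* of $A$ in the sense of [1].

**The lottery on $\mathbb N$.** Let $\Lambda$ consist of the sets $\{1,\dots,n\}$. If $A$ has density $L$, then for each real $\varepsilon>0$ we eventually have $L-\varepsilon\le\varphi_A\le L+\varepsilon$. By (2), $P(A)$ is infinitely close to $L$. If we use only the sets $\{1,\dots,n!\}$, then a residue class $A$ modulo $k$ eventually has $\varphi_A=1/k$, so $P(A)=1/k$.

**The lotteries on $\mathbb R$ and $\mathbb Q$.** As in [1], let $\Lambda$ consist of the sets
$$[-n,n]\cap\tfrac1n\bigl(\mathbb Z+(\theta\cup\{0\})\bigr),$$
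where $n$ is a factorial and $\theta$ is a finite set of irrationals in $(0,1)$. For $\Omega=\mathbb Q$, take $\theta=\varnothing$.

This family is cofinal. Given finitely many points, choose $n$ to bound their absolute values and clear the denominators of the rational ones. Then put the fractional part of $nx$ into $\theta$ for each irrational point $x$.

A member of $\Lambda$ containing the rationals $a<b$ has exactly $(b-a)\,n(|\theta|+1)$ points in $[a,b)$. By (2),
$$m([a,b))=(b-a)\,m([0,1)).$$
For real $a<b$, comparison with smaller and larger rational intervals shows that $m([a,b))/m([0,1))$ is infinitely close to $b-a$.

**Coin tosses.** Let $\Omega=\{H,T\}^{\mathbb N}$. For $n\ge1$, let $\Lambda_n$ consist of the sets $\{H,T\}^n\times S$, where $S$ is a finite set of infinite continuations. The families $\Lambda_n$ are cofinal and decreasing. By Theorem 1(b), some fine ideal has $J1_{\Lambda_n}=1$ for every $n$.

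If a cylinder $C$ prescribes $k$ of the first $n$ tosses, then $s_C=2^{-k}s_\Omega$ on $\Lambda_n$. Hence $P(C)=2^{-k}$. Ultrapower constructions of probabilities with this property appear in [5] and follow from [10].

## 6. Two repairs

The form of Theorem 1(b) avoids two problems in the 2011 text.

First, §4.3 of [1] takes a maximal ideal containing the functions that vanish on $\Lambda$, and asserts that it is fine. This is not automatic. The functions vanishing at a fixed $\lambda_0\in\Lambda$, with $\lambda_0\ne\Omega$, form such a maximal ideal, and it is not fine. Step 3 imposes both requirements before passing to a maximal ideal.

Second, the coin-toss theorem of [1, §5.5] uses the single family $\bigcup_n\Lambda_n=\Lambda_1$. Fineness together with $J1_{\Lambda_1}=1$ does not force the cylinder probabilities. To see this, let $\Lambda'\subseteq\Lambda_1$ consist of the sets in which at least two thirds of the sequences have second toss $H$. This family is cofinal, since we can add as many continuations beginning with $H$ as we wish. A fine ideal with $J1_{\Lambda'}=1$ also has $J1_{\Lambda_1}=1$, yet (2) gives
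$$P(\text{second toss is }H)\ge 2/3.$$
The coin-toss theorem therefore needs a suitably chosen ideal, and Section 5 supplies one.
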